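\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ar}{\mathcal A}
\newcommand{\Ha}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of compactness and lower semicontinuity\\ for the Willmore functional of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
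\maketitle

\begin{abstract}
Deckelnick, Grunau and R\"oger proved that graphs over a planar domain with fixed boundary values
and bounded Willmore energy subconverge in $L^1$ to a bounded $BV$ function, and that the energy of
the absolutely continuous part of the limit is at most the lower limit of the energies.
We give a short, self-contained proof of this theorem. Area and height bounds come from inserting
two vector fields into the divergence theorem. They are linear in the energy, which improves the
original quadratic bounds and is optimal. The unit normals are then shown to converge strongly
by comparing each graph with its own mollification. The proof uses neither the second fundamental
form nor the Gau\ss--Bonnet theorem, and no capacities or fine properties of Sobolev functions.
\end{abstract}

\section{Introduction and main results}

This note gives a new proof of the main theorem of Deckelnick, Grunau and R\"oger \cite{DGR},
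on which their minimisation of the relaxed Willmore functional for graphs rests.
Throughout, $\Omega\subset\R^2$ is a bounded domain with $C^2$ boundary, and
$\varphi\in C^2(\overline\Omega)$ is a fixed boundary datum.

\subsection{The Willmore functional for graphs and its $BV$ limits}

The Willmore energy of the graph of $u\in H^2(\Omega)$ is
\[
 W_0(u):=\frac14\int_\Omega H^2Q\,dx,\qquad\text{where}\quad
 Q:=\sqrt{1+|\nabla u|^2},\quad H:=\dive\frac{\nabla u}{Q}.
\]
Examples in \cite{DGR} show that this energy controls no $W^{1,p}$ norm with $p>1$ and that limits
of energy-bounded sequences may jump. For the one-dimensional energy, Grunau and Gulyak \cite{GG} have
recently shown that Cantor parts occur as well. Limits therefore have to be sought in $BV(\Omega)$.
For $u\in BV(\Omega)$ let $\nabla^au\in L^1(\Omega,\R^2)$ be the density of the absolutely continuous
part of the measure $\nabla u$, and let $Q^a:=\sqrt{1+|\nabla^au|^2}$. Following \cite{DGR} we set
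\[
 W_0^a(u):=\frac14\int_\Omega\Big(\dive\frac{\nabla^au}{Q^a}\Big)^2Q^a\,dx
 \qquad\text{if }\ \frac{\nabla^au}{Q^a}\in H(\dive,\Omega),
\]
and $W_0^a(u):=\infty$ otherwise. Here $H(\dive,\Omega)$ consists of the $L^2$ vector fields whose
distributional divergence lies in $L^2(\Omega)$. On $H^2(\Omega)$ we have $W_0^a=W_0$.

The proof of compactness and of the lower bound in \cite{DGR} goes through the second fundamental form, which is
estimated by means of the Gau\ss--Bonnet theorem. A diameter estimate of Simon
\cite[Lemma~1.2]{Simon} then leads to height and area bounds. The second fundamental form also bounds
$Q_k^{-5/2}$ and $Q_k^{-5/2}\nabla u_k$ in $H^1$ along the sequence, and the limits of these functions are related to
$\nabla^au$ by using capacities, precise representatives and approximate continuity. As noted in \cite{DGR}, once the area is
bounded the case of a limit in $H^2(\Omega)$ can also be approached through Sch\"atzle's lower
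semicontinuity theorem for integral currents \cite{Schaetzle}.

\subsection{Main results}

The first step is an a-priori estimate, proved with explicit constants in Section~\ref{sec:bounds}.

\begin{customthm}{\ref{thm:bounds}$'$}
There is a constant $C$, depending only on $\Omega$ and $\|\varphi\|_{W^{1,1}(\partial\Omega)}$, such that
\[
 \sup_\Omega|u|+\int_\Omega Q\,dx\le C\big(W_0(u)+1\big)
 \qquad\text{for all }u\in H^2(\Omega)\text{ with }u-\varphi\in H^1_0(\Omega).
\]
\end{customthm}

In \cite[Theorem~2]{DGR} the right-hand side is $C(W_0(u)^2+1)$, and $C$ depends on
$\|\varphi\|_{W^{2,1}(\partial\Omega)}$. The main result is \cite[Theorem~3]{DGR}:

\begin{customthm}{\ref{thm:main}}
Let $u_k\in H^2(\Omega)$ satisfy $u_k-\varphi\in H^1_0(\Omega)$ for all $k\in\N$ and
$\Lambda:=\liminf_{k\to\infty}W_0(u_k)<\infty$. Then a subsequence converges in $L^1(\Omega)$ to some
$u\in BV(\Omega)\cap L^\infty(\Omega)$ with $\nabla^au/Q^a\in H(\dive,\Omega)$ and $W_0^a(u)\le\Lambda$.
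In particular, $W_0(u)\le\Lambda$ if $u\in H^2(\Omega)$.
\end{customthm}

The difficulty is to pass to the limit in the nonlinear expressions $\nabla u_k/Q_k$ and $1/Q_k$, which make up
the unit normal. We do this by comparing $u_k$ with its mollification. By Jensen's inequality, mollifying
does not increase the area, up to a small cut-off error. Since $H_k$ is bounded in $L^2$, the first variation
of area in the direction of the mollification is small. Strict convexity of the area integrand then
forces the two graphs to have nearly the same normals. After mollification the limit $k\to\infty$ is
harmless, and removing the mollification produces exactly $\nabla^au$.

Several ingredients have precedents. The vector field and the disjoint balls in our height estimate
are those of Simon's monotonicity argument \cite[Section~1]{Simon}. The area estimate is a horizontal version of
the familiar test with the position vector, see \cite[Lemma~1.1]{Simon} and \cite{MR}.
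Deducing convergence of gradients from a bound on a monotone operator is classical for superlinear
growth \cite{BM}; for linear growth, limit fields are usually identified through Anzellotti's pairing
\cite{Anz,ACM}. Related limit passages for the mean curvature operator appear in \cite{DTW,HRR}.
What we add is the direct argument of Lemma~\ref{lem:normals}, and the observation that with these ideas
the whole theorem follows from the mean curvature alone. No result of the works just named, or of \cite{DGR}, is used in our proofs.

Section~\ref{sec:prelim} lists the textbook facts we need. Sections~\ref{sec:bounds} and \ref{sec:lsc}
contain the proof of Theorem~\ref{thm:main}. Section~\ref{sec:relax} is a supplement: it recovers the
existence of a relaxed minimiser and the statement on boundary values that accompanies the theorem in \cite{DGR}.
The further results of \cite{DGR} on the total Gau\ss\ curvature, on clamped boundary data and on the weak
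differentiability of powers of $1/Q^a$ are not part of that theorem, and we do not reprove them.

\section{Preliminaries and a basic estimate}\label{sec:prelim}

\subsection{Geometry of graphs}\label{sec:geom}

For $\xi\in\R^2$ put
\[
 a(\xi):=\sqrt{1+|\xi|^2},\qquad n(\xi):=\frac{(-\xi,1)}{a(\xi)}.
\]
The graph $\Gamma$ of $u\in H^2(\Omega)$ has unit normal $N=n(\nabla u)=(-w,1/Q)$, where $w:=\nabla u/Q$.
Its area and the length of its boundary are
\[
 \Ar(u):=\int_\Omega Q\,dx,\qquad L(u):=\int_{\partial\Omega}\sqrt{1+(\partial_\tau u)^2}\,ds,
\]
with $\partial_\tau$ the tangential derivative. For a sequence $(u_k)$ we write $Q_k,w_k,N_k,H_k$.

Recall that $C^\infty(\overline\Omega)$ is dense in $H^2(\Omega)$, that $H^2(\Omega)$ embeds into
$C^0(\overline\Omega)$, and that the trace maps $H^2(\Omega)$ continuously into $H^1(\partial\Omega)$.
Hence $\max_{\overline\Omega}|u|$, $\max_{\partial\Omega}|u|$, $\Ar(u)$ and $L(u)$ depend continuously on
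$u\in H^2(\Omega)$. So does $W_0(u)$, by dominated convergence, because
\[
 H\sqrt Q=Q^{-1/2}(\operatorname{Id}-w\otimes w):D^2u
\]
and the coefficient of $D^2u$ is a bounded continuous function of $\nabla u$.

\subsection{Functions of bounded variation}

Every bounded sequence in $W^{1,1}(\Omega)$ has a subsequence that converges in $L^1(\Omega)$ to a
function in $BV(\Omega)$ \cite[Theorem~3.23]{AFP}.

Fix an even function $\rho\in C_c^\infty(B_1(0))$ with $\rho\ge0$ and $\int\rho\,dx=1$. We write
$f^\eps:=\rho_\eps*f$, where $\rho_\eps:=\eps^{-2}\rho(\cdot/\eps)$ and $f$ is extended by zero outside $\Omega$.
If $u\in BV(\Omega)$, then for almost every $x\in\Omega$ and small $\eps$
\begin{equation}\label{eq:leb}
 |\nabla u^\eps(x)-\nabla^au(x)|\le \|\rho\|_\infty\,\eps^{-2}\,\big|\nabla u-\nabla^au(x)\LL^2\big|\big(B_\eps(x)\big)\to0
 \qquad(\eps\downarrow0).
\end{equation}
The convergence is Lebesgue's differentiation theorem for the measure $\nabla u$ \cite[Sections~1.6--1.7]{EG}.

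\subsection{The basic estimate}

Let $u\in C^\infty(\overline\Omega)$, let $\mu$ be the outer unit conormal of $\Gamma$, and let $X$ be a Lipschitz vector field on $\R^3$.
The divergence theorem on $\Gamma$ (see \cite[\S7]{SimonGMT}; Lipschitz fields follow by approximation) states that
\[
 \int_\Gamma\dive_\Gamma X\,dS=-\int_\Gamma H\,X\cdot N\,dS+\int_{\partial\Gamma}X\cdot\mu\,ds .
\]
Since $-H\,X\cdot N\le\frac14H^2+(X\cdot N)^2$, we obtain
\begin{equation}\label{eq:basic}
 \int_\Gamma\big(\dive_\Gamma X-(X\cdot N)^2\big)\,dS\le W_0(u)+\int_{\partial\Gamma}|X|\,ds .
\end{equation}

\section{Graphs with bounded Willmore energy}\label{sec:bounds}

\subsection{Area and height bounds}

\begin{theorem}\label{thm:bounds}
If $\Omega\subset B_R(0)$, then every $u\in H^2(\Omega)$ satisfies
\begin{align}
 \Ar(u)&\le4R^2\,W_0(u)+2R\,L(u),\label{eq:area}\\
 \max_{\overline\Omega}|u|&\le\max_{\partial\Omega}|u|+2+\frac2\pi\big(W_0(u)+2\Ar(u)\big).\label{eq:height}
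\end{align}
\end{theorem}

If $u-\varphi\in H^1_0(\Omega)$, then $L(u)=L(\varphi)$ and $\max_{\partial\Omega}|u|=\max_{\partial\Omega}|\varphi|$,
so Theorem~\ref{thm:bounds}$'$ follows.

\begin{proof}
By Section~\ref{sec:geom} we may assume that $u\in C^\infty(\overline\Omega)$.

\emph{Area.} Take the horizontal field $X(x,z):=(x,0)/(2R^2)$, $(x,z)\in\R^2\times\R$. On $\Gamma$ we have
\[
 \dive_\Gamma X=\frac{2-|w|^2}{2R^2}\ge\frac1{2R^2},\qquad |X|\le\frac1{2R}.
\]
Thus \eqref{eq:basic} gives $\Ar(u)/(4R^2)\le W_0(u)+L(u)/(2R)$, which is \eqref{eq:area}.

\emph{Height.} Replacing $u$ by $-u$ if necessary, assume $\max|u|=\max u$. Let $b:=\max_{\partial\Omega}|u|$ and
$m:=\lfloor(\max u-b)/2\rfloor$. It suffices to show $m\pi\le W_0(u)+2\Ar(u)$.
Since $\overline\Omega$ is connected, there are points $p_1,\dots,p_m\in\Gamma$ at the heights $b+2,b+4,\dots,b+2m$.
The open balls $B_1(p_j)\subset\R^3$ are disjoint and do not meet $\partial\Gamma$. For $0<\sigma<1$ define a Lipschitz field by
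\[
 X(p):=\big(\max\{r,\sigma\}^{-2}-1\big)(p-p_j)\qquad\text{if } r:=|p-p_j|<1,
\]
and $X:=0$ outside these balls. With $t:=(p-p_j)\cdot N$ we have, almost everywhere on $\Gamma\cap B_1(p_j)$,
\begin{align*}
 \dive_\Gamma X&=2\sigma^{-2}-2,& (X\cdot N)^2&\le\sigma^{-2} &&\text{where } r\le\sigma,\\
 \dive_\Gamma X&=2t^2r^{-4}-2,& (X\cdot N)^2&\le t^2r^{-4} &&\text{where } \sigma<r<1 .
\end{align*}
So the integrand on the left of \eqref{eq:basic} is at least $-2$ almost everywhere on $\Gamma$, and at least $\sigma^{-2}-2$ in the
balls $B_\sigma(p_j)$. As $X=0$ on $\partial\Gamma$,
\[
 \sum_{j=1}^m\sigma^{-2}\,\Ha^2\big(\Gamma\cap B_\sigma(p_j)\big)\le W_0(u)+2\Ar(u).
\]
Each summand tends to $\pi$ as $\sigma\downarrow0$, because $\Gamma$ is smooth at $p_j$.
\end{proof}

\subsection{Example: linear growth is optimal}

\begin{example}
On the unit disk let $u(x):=h(1-|x|^2)$ with $h>0$, so that $u=0$ on the boundary. Here
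$H=-2h(Q^{-1}+Q^{-3})$ and $Q\ge2h|x|$. Hence $H^2Q\le8h/|x|$ and $W_0(u)\le4\pi h$, whereas
$\max u=h$ and $\Ar(u)\ge4\pi h/3$. Letting $h\to\infty$ shows that neither the height nor the area can be bounded
by a smaller power of $W_0$.
\end{example}

\section{Compactness and the lower bound}\label{sec:lsc}

We first show that the unit normals converge strongly. No boundary condition is needed for this.

\begin{lemma}\label{lem:normals}
Let $u_k\in H^2(\Omega)$ converge in $L^2(\Omega)$ to $u\in BV(\Omega)$, and suppose that $\Ar(u_k)$ and
$\|H_k\|_{L^2(\Omega)}$ are bounded. Then $N_k\to n(\nabla^au)$ in $L^2(\Omega)$, that is,
\[
 w_k\to w^a:=\frac{\nabla^au}{Q^a}\quad\text{and}\quad\frac1{Q_k}\to\frac1{Q^a}\qquad\text{in }L^2(\Omega).
\]
\end{lemma}

\begin{proof}
For all $\xi,\zeta\in\R^2$, since $|n|=1$ and $a\ge1$,
\begin{equation}\label{eq:convex}
 \tfrac12|n(\xi)-n(\zeta)|^2\le a(\zeta)\big(1-n(\xi)\cdot n(\zeta)\big)
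 =a(\zeta)-\frac{1+\xi\cdot\zeta}{a(\xi)}
 =a(\zeta)-a(\xi)-\frac{\xi}{a(\xi)}\cdot(\zeta-\xi).
\end{equation}
Fix $\eta\in C^1_c(\Omega)$ with $\eta\ge0$, and let $\eps<\dist(\supp\eta,\partial\Omega)$. On $\supp\eta$ we have
$\nabla u_k^\eps=(\nabla u_k)^\eps$, hence $a(\nabla u_k^\eps)\le Q_k^\eps$ by Jensen's inequality. We apply \eqref{eq:convex}
with $\xi=\nabla u_k$ and $\zeta=\nabla u_k^\eps$, multiply by $\eta$ and integrate:
\begin{align*}
 \frac12\int_\Omega\eta\,|N_k-n(\nabla u_k^\eps)|^2\,dx
 &\le\int_\Omega\eta\,(Q_k^\eps-Q_k)\,dx-\int_\Omega\eta\,w_k\cdot\nabla(u_k^\eps-u_k)\,dx\\
 &=\int_\Omega(\eta^\eps-\eta)\,Q_k\,dx+\int_\Omega(u_k^\eps-u_k)(\eta H_k+\nabla\eta\cdot w_k)\,dx\\
 &\le C_\eta\big(\eps+\|u_k^\eps-u_k\|_{L^2(\Omega)}\big).
\end{align*}
The last step uses $|\eta^\eps-\eta|\le\eps\|\nabla\eta\|_\infty$, $|w_k|\le1$ and the two assumed bounds. The constant $C_\eta$
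is independent of $k$ and $\eps$.

For fixed $\eps$ and $k\to\infty$ we have $u_k^\eps-u_k\to u^\eps-u$ in $L^2(\Omega)$, and
$\nabla u_k^\eps=(\nabla\rho_\eps)*u_k\to\nabla u^\eps$ uniformly. By the triangle inequality,
\[
 \limsup_{k\to\infty}\int_\Omega\eta\,|N_k-n(\nabla^au)|^2\,dx
 \le4C_\eta\big(\eps+\|u^\eps-u\|_{L^2(\Omega)}\big)+2\int_\Omega\eta\,|n(\nabla u^\eps)-n(\nabla^au)|^2\,dx .
\]
As $\eps\downarrow0$ the right-hand side tends to zero, by \eqref{eq:leb} and dominated convergence.
Since $\eta$ is arbitrary and $|N_k-n(\nabla^au)|\le2$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:main}
Let $u_k\in H^2(\Omega)$ satisfy $u_k-\varphi\in H^1_0(\Omega)$ for all $k\in\N$ and
$\Lambda:=\liminf_{k\to\infty}W_0(u_k)<\infty$. Then a subsequence converges in $L^1(\Omega)$ to some
$u\in BV(\Omega)\cap L^\infty(\Omega)$ with $\nabla^au/Q^a\in H(\dive,\Omega)$ and $W_0^a(u)\le\Lambda$.
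In particular, $W_0(u)\le\Lambda$ if $u\in H^2(\Omega)$.
\end{theorem}

\begin{proof}
Pass to a subsequence with $W_0(u_k)\to\Lambda$. By Theorem~\ref{thm:bounds} it is bounded in
$W^{1,1}(\Omega)\cap L^\infty(\Omega)$. Along a further subsequence, therefore, $u_k\to u\in BV(\Omega)\cap L^\infty(\Omega)$
in $L^1(\Omega)$ and hence in $L^2(\Omega)$, and
\[
 f_k:=H_k\sqrt{Q_k}\rightharpoonup f\quad\text{in }L^2(\Omega),\qquad\text{with}\quad\frac14\int_\Omega f^2\,dx\le\Lambda .
\]
As $|H_k|\le|f_k|$, Lemma~\ref{lem:normals} applies. It gives $w_k\to w^a$ and, since $|\sqrt s-\sqrt t|^2\le|s-t|$,
also $Q_k^{-1/2}\to(Q^a)^{-1/2}$ in $L^2(\Omega)$. For every $\psi\in C_c^\infty(\Omega)$ we conclude that
\[
 -\int_\Omega w^a\cdot\nabla\psi\,dx=\lim_{k\to\infty}\int_\Omega H_k\,\psi\,dx
 =\lim_{k\to\infty}\int_\Omega f_k\,Q_k^{-1/2}\,\psi\,dx=\int_\Omega f\,(Q^a)^{-1/2}\,\psi\,dx .
\]
Thus $\dive w^a=f/\sqrt{Q^a}\in L^2(\Omega)$ and $W_0^a(u)=\frac14\int_\Omega f^2\,dx\le\Lambda$.
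\end{proof}

The boundary condition entered only through Theorem~\ref{thm:bounds}. It can therefore be replaced by the
weaker assumption that the traces of the $u_k$ are bounded in $W^{1,1}(\partial\Omega)$.

\section{The relaxed functional and boundary values}\label{sec:relax}

\subsection{Existence of a minimiser}

Let $\mathcal M:=\varphi+H^2_0(\Omega)$, and for $u\in L^1(\Omega)$ let
\[
 \overline W(u):=\inf\Big\{\liminf_{k\to\infty}W_0(u_k):\ u_k\in\mathcal M,\ u_k\to u\text{ in }L^1(\Omega)\Big\}.
\]
As in \cite[Theorems~4 and 5]{DGR}, the following is now immediate.

\begin{corollary}
We have $\overline W=W_0$ on $\mathcal M$, and $\overline W$ attains its minimum over $L^1(\Omega)$ at a function in
$BV(\Omega)\cap L^\infty(\Omega)$.
\end{corollary}

\begin{proof}
On $\mathcal M$, constant sequences give $\overline W\le W_0$, and Theorem~\ref{thm:main} gives $\overline W\ge W_0$.
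By definition $\overline W\ge\inf_{\mathcal M}W_0$ everywhere. By Theorem~\ref{thm:main}, a minimising sequence for $W_0$ in $\mathcal M$
subconverges in $L^1(\Omega)$ to some $u\in BV(\Omega)\cap L^\infty(\Omega)$, and then $\overline W(u)\le\inf_{\mathcal M}W_0$.
\end{proof}

\subsection{Attainment of the boundary values}

By \cite[Proposition~3]{DGR}, the limit in Theorem~\ref{thm:main} equals $\varphi$ at almost every boundary point at which
the trace of $1/Q^a$ is positive. We prove this in a form that does not presuppose the existence of that trace.
We use that the trace of $u\in BV(\Omega)$ satisfies
\begin{equation}\label{eq:trace}
 \lim_{r\downarrow0}r^{-2}\int_{B_r(x)\cap\Omega}|u(y)-u(x)|\,dy=0\qquad\text{for $\Ha^1$-almost every }x\in\partial\Omega
\end{equation}
\cite[Theorem~3.87]{AFP}, and that $d:=\dist(\cdot,\partial\Omega)$ is $C^2$ in $\overline\Omega$ near $\partial\Omega$
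\cite[Lemma~14.16]{GT}.

\begin{proposition}
Let $u$ be the limit constructed in Theorem~\ref{thm:main}. At $\Ha^1$-almost every $x\in\partial\Omega$, either $u(x)=\varphi(x)$, or the mean value
of $1/Q^a$ over $B_r(x)\cap\Omega$ tends to zero as $r\downarrow0$.
\end{proposition}

\begin{proof}
For small $r>0$ let $S_r:=\{x\in\Omega:d(x)<r\}$ and $\eta:=(1-d/r)_+$. The functions $v_k:=u_k-\varphi\in H^1_0(\Omega)$ are uniformly bounded.
Constants below are independent of $k$ and $r$. Since $w_k\cdot\nabla u_k=Q_k-1/Q_k$, we have
$|\nabla v_k|\le w_k\cdot\nabla v_k+C$. The divergences of $\eta|v_k|\nabla d$ and of $\eta v_kw_k$ have integral zero.
Using these two facts in turn, together with $|S_r|\le Cr$ and $\|H_k\|_{L^2(\Omega)}\le C$, we find
\[
 \frac1r\int_{S_r}|v_k|\,dx\le\int_\Omega\eta\,|\nabla v_k|\,dx+Cr
 \le\int_\Omega\eta\,w_k\cdot\nabla v_k\,dx+Cr
 \le\frac1r\int_{S_r}|v_k|\,|w_k|\,dx+C\sqrt r .
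\]
Now $1-|w_k|\ge\frac12Q_k^{-2}$. By Lemma~\ref{lem:normals}, the function $g:=|u-\varphi|(Q^a)^{-2}$ therefore satisfies
$\int_{S_r}g\,dx\le Cr^{3/2}$. Fubini's theorem gives
\[
 \int_{\partial\Omega}\Big(r^{-2}\int_{B_r(x)\cap\Omega}g\,dy\Big)\,d\Ha^1(x)\le\frac Cr\int_{S_r}g\,dy\le C\sqrt r .
\]
Summing over $r=2^{-j}$, we see that for $\Ha^1$-almost every $x$ the term in parentheses tends to zero along these radii,
and hence as $r\downarrow0$. In view of \eqref{eq:trace} this means
\[
 |u(x)-\varphi(x)|\;r^{-2}\int_{B_r(x)\cap\Omega}(Q^a)^{-2}\,dy\to0 ,
\]
and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\end{document}
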